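# Fiducial limits and exact inference for censored lifetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The usual confidence interval for a failure rate treats the number of failures as Poisson and the total time on test as fixed. Neither is true when failed units are not replaced. Epstein conjectured in 1960 that the interval is valid for truncated life tests, and the known proof covers testing with replacement. It is proved here that each limit has at least its nominal coverage for every sample size and level, under independent censoring, staggered entry and hybrid stopping. The conditional binomial interval for the ratio of two rates is also proved valid for independent tests of this kind. The proofs use a fiducial equation to represent the experiment as a Poisson process stopped at an independent random staircase.

*AMS classification.* Primary 62N01; secondary 62A01, 62F25, 62N05.

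*Key words.* Fiducial, life test, hybrid censoring, person-time, rate ratio.

## 1. Introduction

The standard limits for a Poisson mean were obtained by Garwood (1936) from a fiducial argument. Epstein and Sobel (1953) found exact limits of the same form for an exponential life test that ends at a fixed number of failures. Epstein (1954) introduced the truncated test, which ends at the $r$th failure or at a fixed time, whichever comes first. He later conjectured that the same kind of limits remain valid for it [Epstein (1960)]. Fairbanks, Madsen and Dykstra (1982) proved a slightly modified form of the conjecture for tests in which failed units are replaced; see also Balakrishnan and Kundu (2013).

I know of no proof for tests without replacement, even with a common censoring time. This is the usual situation in medicine and epidemiology, where a subject is followed until a first event. The limits are used there for incidence rates and standardized mortality ratios [Breslow and Day (1987)]. Related work is reviewed in Section 4.

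Let $\lambda$ be the failure rate, $N$ the number of failures and $S$ the total time on test. Let $r\ge1$ be a known upper bound for $N$, with $r=\infty$ allowed, and put $M=\min(N+1,r)$. For $0<\alpha<1$, let $q_k(\alpha)$ be the $\alpha$-quantile of the standard gamma law with shape $k$, and let $q_0=0$. Thus $2q_k(\alpha)$ is a $\chi^2_{2k}$ quantile. The limits in question are

$$L=\frac{q_N(\alpha)}{S},\qquad U=\frac{q_M(1-\alpha)}{S},\tag{1}$$

with $L=0$ and $U=\infty$ if $S=0$. The claim to be proved is

$$P(\lambda<L)\le\alpha\quad\text{and}\quad P(\lambda>U)\le\alpha\qquad\text{for all }\lambda>0.\tag{2}$$

The likelihood $\lambda^Ne^{-\lambda S}$ has the Poisson form, but this alone does not imply (2), as Section 3.3 shows.

The approach has a parallel in Taraldsen and Lindqvist (2013). They write the data as a function of the parameter and a variable with known law, and obtain the frequentist risk of an equivariant rule by solving this relation. No prior is needed. Fixed censoring times destroy the scale invariance on which their argument would rest. A scale model will be recovered here by conditioning on the number of failures at a given exposure.

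Let $0=\Gamma_0<\Gamma_1<\cdots$ be the arrival times of a Poisson process with rate one. Suppose that the data can be generated by

$$N=\min\{k\ge0:\Gamma_{k+1}>\lambda B_k\},\qquad \lambda S=\max(\Gamma_N,\lambda B_N),\tag{3}$$

where $B_0\ge B_1\ge\cdots$ is a random sequence independent of the $\Gamma_k$. Write $q_k=q_k(\alpha)$, and let $K$ be the least $k\ge1$ with $\lambda B_k\le q_k$. Then

$$\begin{aligned}
P(\lambda<L)&=P(\Gamma_N<q_N,\ \lambda B_N<q_N)&&\text{Model (3)}\\
&\le P(\Gamma_N<q_N,\ N\ge K)&&\text{Definition of }K\\
&\le P(\Gamma_K\le q_K)&&N>K\text{ gives }\Gamma_{K+1}\le\lambda B_K\le q_K\\
&=\alpha&&K\text{ is independent of the }\Gamma_k.
\end{aligned}\tag{4}$$

The first half of (2) therefore holds for every experiment with a model of the form (3).

Section 2 shows that censored life tests have such a model. It then completes the proof of (2), shows that the limits cannot be improved uniformly over designs, and treats the ratio of two rates. Section 3 gives applications, and examples where the hypotheses and the conclusions both fail.

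## 2. Exact inference

Two definitions are needed. The first describes the experiments and the second describes the model that will replace them.

**Definition 1 (Life test).** Let $X_1,\dots,X_n$ be independent exponential variables with rate $\lambda$. A *design* consists of continuous nondecreasing functions $c_i:[0,\infty)\to[0,\infty)$ with $c_i(0)=0$, and deadlines $T_0\ge T_1\ge\cdots$ in $[0,\infty]$. With $c_i(\infty)$ defined as a limit, put

$$N(t)=\sum_{i=1}^n 1\{X_i\le c_i(t)\},\qquad S(t)=\sum_{i=1}^n\min\{X_i,c_i(t)\},\qquad 0\le t\le\infty .$$

The test ends at $\zeta=\inf\{t\ge0:t\ge T_{N(t)}\}$, and its outcome is $(N,S)=(N(\zeta),S(\zeta))$. The design may be random if it is independent of the $X_i$ and its law does not depend on $\lambda$.

Here $c_i(t)$ is the exposure that unit $i$ would have received by calendar time $t$ had it not failed. It accounts for entry, withdrawal and interruptions. The deadline $T_k$ is the one in force after $k$ failures. A failure may bring the deadline forward but may not postpone it.

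**Definition 2 (Staircase model).** A *staircase* is a nonincreasing sequence $b=(b_0,b_1,\dots)$ in $[0,\infty]$. Let $\Pi$ be a Poisson process with rate $\lambda$, let $\Pi(s)$ count its points in $(0,s]$, and put

$$\sigma_b=\inf\{s\ge0:s\ge b_{\Pi(s)}\}.$$

A finite pair $(N,S)$ has a *staircase model* if, for every $\lambda$, it has the law of $(\Pi(\sigma_B),\sigma_B)$. Here $B$ is a random staircase, independent of $\Pi$, whose law does not depend on $\lambda$.

Since the pair is finite, $B$ is almost surely not identically infinite. Writing the points of $\Pi$ as $\Gamma_k/\lambda$ turns Definition 2 into (3). The function $s\mapsto s-b_{\Pi(s)}$ is nondecreasing and right continuous, so

$$\sigma_b>s\iff s<b_{\Pi(s)}.\tag{5}$$

**Occupation measures.** Consider any counting process $N(t)$ with compensator $\lambda S(t)$, where $S(t)$ is continuous and $S(0)=0$. Both $(\Pi(t),t)$ and the processes of Definition 1 with a fixed design are of this kind. For a stopping time $\zeta\le\infty$, define

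$$\mu_\zeta(k,D)=E\int_0^\zeta 1\{N(t)=k,\ S(t)\in D\}\,dS(t),\qquad k\in\mathbb N_0,\ D\subset[0,\infty).$$

This measure is locally finite because $\mu_\zeta(k,[0,s])\le s$.

Let $f(k,s)$ be continuously differentiable in $s$ and zero when $k+s$ is large, including infinite arguments. Put

$$\mathcal Lf(k,s)=\partial_sf(k,s)+\lambda\{f(k+1,s)-f(k,s)\}.$$

Split the change in $f(N(t),S(t))$ into its continuous part and its jumps, and replace $dN$ by $\lambda\,dS$ under the expectation. All terms are bounded, and the result is Dynkin's formula

$$Ef(N(\zeta),S(\zeta))=f(0,0)+\int\mathcal Lf\,d\mu_\zeta.\tag{6}$$

Hence $\mu_\zeta$ determines the law of the stopped pair on $\mathbb N_0\times[0,\infty)$.

For the converse, let $g$ be continuous and zero when $k+s$ is large. With $p_j(x)=e^{-x}x^j/j!$, define

$$f(k,s)=-\int_s^\infty\sum_{j\ge0}p_j(\lambda(y-s))\,g(k+j,y)\,dy.$$

This $f$ is allowed in (6), and differentiation gives $\mathcal Lf=g$. The law of the stopped pair thus determines $\int g\,d\mu_\zeta$. The two directions together give the following fact.

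**Lemma 1.** *For fixed $\lambda$, two stopped pairs of this kind have the same law on $\mathbb N_0\times[0,\infty)$ if and only if they have the same occupation measure. They need not come from the same process.*

By (5) and independence, the occupation measure of a staircase model is

$$\mu(k,ds)=P(B_k>s)\,p_k(\lambda s)\,ds.\tag{7}$$

It is therefore enough to find a random staircase for which (7) is the occupation measure of the life test.

**The fiducial equation.** For a staircase $b$, a locally finite set $A\subset(0,\infty)$ and a starting point $x\ge0$, let

$$e_b(x,A)=\inf\{y\ge x:y-x\ge b_{|A\cap(x,y]|}\},\qquad e_b(\infty,A)=\infty.$$

As in (5), for $y\ge x$ the inequality $e_b(x,A)>y$ is equivalent to $y-x<b_{|A\cap(x,y]|}$. It follows that $e_b(x,A)$ is nondecreasing in $x$ and in $b$, and nonincreasing in $A$ under inclusion.

Given staircases $\mathbf b=(b^1,\dots,b^n)$, none identically infinite, put

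$$x_0=0,\qquad x_i=e_{b^i}(x_{i-1},A),\qquad e(\mathbf b,A)=x_n.$$

Induction on $i$ gives three properties.

1. $e(\mathbf b,A)$ is nondecreasing in $\mathbf b$ and nonincreasing in $A$.
2. $e(a\mathbf b,aA)=a\,e(\mathbf b,A)$ for $a>0$.
3. $e(\mathbf b,A)>s$ if and only if $e(\mathbf b,A\cap(0,s])>s$.

Now take $n$ independent Poisson experiments, stopped by $b^1,\dots,b^n$, and add their counts and their exposures. By the strong Markov property they can be run one after another on a single process $\Pi$. The pooled pair therefore has the law of $(\Pi(\sigma),\sigma)$, where $\sigma=e(\mathbf b,\Pi)$.

Given $\Pi(s)=k$, the points in $(0,s]$ are distributed as $sV^k$, where $V^k=\{V_1,\dots,V_k\}$ and $V_1,V_2,\dots$ are independent and uniform on $(0,1)$. This is a scale model with parameter $s$. Solve the fiducial equation $e(\mathbf b,sV^k)=s$ for $s$, in the sense of a generalized inverse:

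$$B_k(\mathbf b)=\sup\{s>0:e(\mathbf b/s,V^k)>1\},\qquad\sup\varnothing=0.\tag{8}$$

By property 1, the set in (8) is an interval starting at zero. The same property shows that $B_k(\mathbf b)$ is nonincreasing in $k$ and nondecreasing in $\mathbf b$. In particular, $B(\mathbf b)$ is a staircase. Properties 3 and 2 give, for almost every $s$,

$$P\{\sigma>s,\ \Pi(s)=k\}=p_k(\lambda s)\,P\{e(\mathbf b,sV^k)>s\}=p_k(\lambda s)\,P\{B_k(\mathbf b)>s\}.$$

The left side is the density of the occupation measure of $\sigma$, and the right side is (7). By Lemma 1, the pooled pair has the staircase model $B(\mathbf b)$. Conditioning extends this conclusion to independent random staircases $b^i$.

Return to a life test with a fixed design. At a fixed calendar time $t\le\infty$, unit $i$ is a Poisson experiment stopped by the staircase $(c_i(t),0,0,\dots)$. Let $\mathbf b(t)$ be this collection of staircases. The pair $(N(t),S(t))$ then has the staircase model $B(\mathbf b(t))$. The converse part of Lemma 1 identifies the occupation measure of the life test up to time $t$:

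$$\mu_t(k,ds)=P\{B_k(\mathbf b(t))>s\}\,p_k(\lambda s)\,ds.$$

The deadlines are nonincreasing, so $t<\zeta$ if and only if $t<T_{N(t)}$. Consequently $\mu_\zeta(k,\cdot)=\mu_{T_k}(k,\cdot)$ for each $k$. Using the same uniform variables for all $k$, put

$$B_k=B_k(\mathbf b(T_k)).$$

Both monotonicity properties of (8) now apply, and show that $B_0\ge B_1\ge\cdots$. The measure $\mu_\zeta$ equals (7) for this staircase, so Lemma 1 gives equality of the laws. A random design is handled by conditioning on it. This proves the structural result of the paper.

**Theorem 1.** *The outcome of every life test has a staircase model. The sum of finitely many independent outcomes with staircase models and a common rate also has a staircase model.*

**One rate.** Assume a staircase model and condition on $B$. Put $b=\lambda B$ and $b_{-1}=\infty$, and write $S$ in place of $\lambda S$, so that the rate is one.

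If $r$ is finite, then $b_r=0$ almost surely, since otherwise $N>r$ would have positive probability. In that case $N=r$ implies $S=\Gamma_r$. Equation (3) thus gives

$$\Gamma_N\le S\le\Gamma_M,\qquad b_N\le S\le b_{N-1}.\tag{9}$$

In the original units, the first pair of inequalities reads $\Gamma_N/S\le\lambda\le\Gamma_M/S$. The limits (1) are the corresponding fiducial quantiles, computed with the observed data held fixed.

The lower limit was treated in (4). For the upper limit, put $h_j=q_j(1-\alpha)$, and let $k$ be the largest integer $j$ with $1\le j\le r$ and $h_j\le b_{j-2}$. It exists because $j=1$ qualifies and $h_j\to\infty$.

Suppose that $S>h_M$. Then $h_M<b_{N-1}\le b_{M-2}$, so $M\le k$. If $M=k$, then $\Gamma_k\ge S>h_k$. If $M<k$, then $M=N+1$ and $N\le k-2$, whence

$$\Gamma_k>\Gamma_{N+1}>b_N\ge b_{k-2}\ge h_k.$$

The error event is therefore contained in $\{\Gamma_k>h_k\}$, which has probability $\alpha$. This completes the proof of (2).

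Consider next any limits that depend only on $(N,S)$ and are equivariant under a change of time unit. They have the form $a_N/S$ and $d_N/S$. Suppose that each has error probability at most $\alpha$ for every $\lambda$ and every life test with $N\le r$. It suffices to take $\lambda=1$.

A complete sample of size $k$, with $1\le k\le r$, has $N=k$ and $S\sim\Gamma_k$. This forces $a_k\le q_k(\alpha)$ and $d_k\ge q_k(1-\alpha)$. A single unit with exposure tending to zero forces $a_0=0$.

For $k<r$ and $x>d_k$, take $n$ units with $c_i(t)=t$. Let $T_j=\infty$ for $j<k$, $T_k=x/n$, and $T_j=0$ for $j>k$. If at most $k$ units fail by time $x/n$, then $N=k$ and $S\ge(n-k)x/n$. For large $n$ the upper limit is then in error. The probability of this event tends to $P(\Gamma_{k+1}>x)$, so $x\ge q_{k+1}(1-\alpha)$. Letting $x\downarrow d_k$ gives the remaining bound, and the results for one rate can be collected.

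**Theorem 2.** *The limits (1) satisfy (2) in every staircase model with $N\le r$, and hence in every life test with $N\le r$. They are the tightest equivariant functions of $(N,S)$ that satisfy (2) for all such life tests.*

**Two rates.** Let $(N_1,S_1)$ and $(N_2,S_2)$ be independent outcomes with staircase models, with rates $\lambda_1,\lambda_2$ and bounds $r_1,r_2$. Put $M_j=\min(N_j+1,r_j)$, and let $\beta$ be the $\alpha$-quantile of the beta law with parameters $N_1$ and $M_2$. The fiducial lower limit for $\lambda_1/\lambda_2$ is

$$L_{12}=\frac{S_2}{S_1}\,\frac{\beta}{1-\beta},\tag{10}$$

with $L_{12}=0$ if $N_1=0$ or $S_2=0$. The upper limit is $1/L_{21}$. For $r_1=r_2=\infty$, these are the conditional binomial limits that go back to Przyborowski and Wilenski (1940).

For $z=(k,s,l,y)$ with integers $k,l\ge1$ and reals $s,y>0$, let $\xi=\Gamma_k/s$ and $\eta=\Gamma'_l/y$, where the two gamma variables are independent. Define

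$$\begin{gathered}
u=P(\xi\le1),\qquad v=P(\eta\ge1),\qquad F=P(\xi\le\eta),\\
R=P(1<\xi\le\eta),\qquad w=P(\Gamma_{k+l}>s+y).
\end{gathered}$$

Rescale each sample so that its rate is one, and condition on both staircases. The event $L_{12}>\lambda_1/\lambda_2$ becomes

$$N_1\ge1,\qquad S_2>0,\qquad F(N_1,S_1,M_2,S_2)<\alpha.\tag{11}$$

Write $(k,s)\preceq(k',s')$ if $k\ge k'$ and $s\le s'$. By (9), the possible values of $(N_1,S_1)$ are totally ordered by $\preceq$, and so are those of $(M_2,S_2)$.

Round $S_1$ up and $S_2$ down to multiples of $\delta>0$. Both total orders are preserved, as are the inequalities $\Gamma_{N_1}\le S_1$ and $S_2\le\Gamma'_{M_2}$. By continuity of $F$ and Fatou's lemma as $\delta\to0$, it is enough to bound the probability of (11) for the rounded variables. These take countably many values. It is therefore enough to bound the probability of a finite set of possible values $z_i=(k_i,s_i,l_i,y_i)$ with $F(z_i)\le\alpha$.

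The value $z_i$ lies in the event $A_i\cap C_i$, where

$$A_i=\{N_1\ge k_i,\ S_1\le s_i\},\qquad C_i=\{M_2\le l_i,\ S_2\ge y_i\}.$$

The gamma inequalities give $P(A_i)\le u_i:=u(z_i)$ and $P(C_i)\le v_i:=v(z_i)$.

Discard $z_j$ whenever another remaining point $z_i$ has $(k_j,s_j)\preceq(k_i,s_i)$ and $(l_i,y_i)\preceq(l_j,y_j)$. This does not change the union of the events $A_i\cap C_i$. The remaining points can be numbered $z_1,\dots,z_m$ so that $k_i,l_i$ are nonincreasing and $s_i,y_i$ are nondecreasing. The $A_i$ then increase and the $C_i$ decrease. By independence, the probability of the union is the area of $\bigcup_i[0,P(A_i)]\times[0,P(C_i)]$. Hence, with $u_0=0$,

$$P\Big(\bigcup_i(A_i\cap C_i)\Big)\le\sum_{i=1}^m(u_i-u_{i-1})\,v_i.\tag{12}$$

To bound this sum, join $z_i$ to $z_{i+1}$ by the following path. First lower $l$ in unit steps and raise $y$ continuously to their new values. Then do the same for $k$ and $s$. The function $F$ decreases on the first part and increases to $F(z_{i+1})$ on the second, so $F\le\alpha$ on the entire path. The function $w$ is nonincreasing along it.

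Every move on the path satisfies

$$dR+v\,du=w\,dF,\tag{13}$$

where, for a unit step, $d$ denotes the increment and $w$ is evaluated at the end of the step. To verify this, let $f_\xi$ and $f_\eta$ denote the densities of $\xi$ and $\eta$.

For a move in $(k,s)$, the value of $v$ is constant, and

$$F=\int_0^\infty P(\xi\le x)f_\eta(x)\,dx,\qquad R+uv=\int_1^\infty P(\xi\le x)f_\eta(x)\,dx.$$

The derivative of $P(\xi\le x)$ in $s$ is proportional to $x^ke^{-sx}$. So is its increment when the shape falls from $k+1$ to $k$. In both cases the change in the integrand is proportional to

$$x^{k+l-1}e^{-(s+y)x}.$$

The fraction of the integral of this function that lies on $x>1$ is exactly $w$. This gives (13).

For a move in $(l,y)$, the value of $u$ is constant, and

$$F=\int_0^\infty P(\eta\ge x)f_\xi(x)\,dx,\qquad R=\int_1^\infty P(\eta\ge x)f_\xi(x)\,dx.$$

The change in $P(\eta\ge x)$ is proportional to $x^le^{-yx}$, both for the derivative in $y$ and for the step from $l+1$ to $l$. The same gamma kernel appears, and (13) follows again.

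Now put $\Phi=R+w(\alpha-F)$, which is nonnegative on the path. Equation (13) gives

$$d\Phi+v\,du=(\alpha-F)\,dw\le0,$$

with $F$ evaluated at the start of a unit step. Summing along the path yields

$$\sum_{i=2}^m(u_i-u_{i-1})\,v_i\le\Phi(z_1)-\Phi(z_m)\le\Phi(z_1).$$

Finally, $uv+R=P(\xi\le\eta,\ \eta>1)\le F$ and $w\le1$. Therefore

$$u_1v_1+\Phi(z_1)\le F(z_1)+\{\alpha-F(z_1)\}=\alpha.$$

The right side of (12) is thus at most $\alpha$. Interchanging the samples treats the upper limit, and the two-sample result is proved.

**Theorem 3.** *For two independent outcomes with staircase models, and in particular for two independent life tests,*

$$P(\lambda_1/\lambda_2<L_{12})\le\alpha\quad\text{and}\quad P(\lambda_1/\lambda_2>1/L_{21})\le\alpha$$

*for all $\lambda_1,\lambda_2>0$ and $0<\alpha<1$.*

The two designs may depend on each other, provided that they are jointly independent of all the lifetimes. This follows by conditioning on both designs.

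## 3. Examples

The first two examples are applications. The last three show what can go wrong outside the theorems.

### 3.1. Truncated life tests

Let $c_i(t)=t$, with $T_k=T$ for $k<r$ and $T_k=0$ for $k\ge r$. This is Epstein's test without replacement. By Theorem 2, the mean life $1/\lambda$ lies in

$$\left[\frac{2S}{\chi^2_{2M}(1-\alpha)},\ \frac{2S}{\chi^2_{2N}(\alpha)}\right]$$

with probability at least $1-2\alpha$, where the right endpoint is infinite if $N=0$. This proves the conjecture in the form given by Fairbanks, Madsen and Dykstra (1982). Ordinary Type I censoring is the case $r=n$. The choice $T_k=\infty$ for $k<r$ and $T_k=T$ for $k\ge r$ gives the hybrid scheme of Childs et al. (2003), with $n$ as the bound on $N$.

The staircase is explicit for $n=r=2$ and $T=1$. Equation (8) gives $B_0=2$, $B_2=0$ and $P(B_1>s)=(2-s)/s$ for $1\le s\le2$. With $\lambda=1$, model (3) then gives

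$$P(N=2)=\int_0^1se^{-s}\,ds+\int_1^2(2-s)e^{-s}\,ds=(1-e^{-1})^2,$$

in agreement with the binomial law of $N$.

Testing with replacement is the case of a nonrandom staircase. By Theorem 1, failures and exposures from independent tests of all these kinds may be pooled before (1) is applied.

### 3.2. Person-time

Suppose that subject $i$ has hazard $\lambda m_i(t)$, where $m_i$ is a known, locally integrable reference hazard. Let $c_i(t)$ be the integral of $m_i$ over the part of $[0,t]$ in which the subject is scheduled to be observed. Assume that the schedules are independent of the lifetimes, and put every $T_k=\infty$.

For $m_i=1$, the statistic $S$ is the person-time and $\lambda$ is the incidence rate. For life-table hazards, $S$ is the expected number of deaths in the subject-years method [Berry (1983)], and $\lambda$ is the mortality ratio. Theorems 2 and 3 validate the usual Poisson and conditional binomial limits in both cases. Events need not be rare, and the censoring times of subjects who failed need not be known.

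### 3.3. A postponed deadline

Observe one unit with replacement and with $\lambda=1$. Stop at time $3$ if there has been no failure, and otherwise at time $4.75$. Take $\alpha=0.05$ and $r=\infty$.

Since $q_1(0.95)<3$ and $q_2(0.95)<4.75$, the upper limit is in error when $N=0$ and when $N=1$. Its error probability is at least

$$e^{-3}+3e^{-4.75}>0.075.$$

The likelihood is still $\lambda^Ne^{-\lambda S}$. What fails is the monotonicity of the deadlines.

### 3.4. Stopping on the combined count

Let both rates be one. Observe sample 2 with replacement up to exposure $j$, and then observe sample 1. End the experiment as soon as the combined count reaches the integer $j$. Use (10) with $r_1=r_2=\infty$.

For $1\le k\le j$, the event $N_2=j-k$ has probability $p_{j-k}(j)$. Given this event, $N_1=k$, $S_2=j$ and $S_1\sim\Gamma_k$. As $\alpha\to0$, the beta quantile in (10) satisfies $\binom jk\beta^k\sim\alpha$. The contribution to the error probability is therefore asymptotic to

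$$p_{j-k}(j)\,\frac{(j\beta)^k}{k!}\sim\alpha\,p_j(j).$$

The total is asymptotic to $\alpha\,j\,p_j(j)$. The factor $j\,p_j(j)$ is about $1.25$ for $j=10$ and grows like $\sqrt{j/(2\pi)}$. Theorem 3 thus does not extend to arbitrary designs that stop on a combined count.

### 3.5. A sum of rates

Take two complete samples of size one, with $\lambda_1=\lambda_2=1$. The fiducial variable for $\lambda_1+\lambda_2$ is $\Gamma_1/S_1+\Gamma'_1/S_2$. Given the data, it is at most $2$ with probability at most $4S_1S_2$.

Its $\alpha$-quantile therefore exceeds the true sum whenever $4S_1S_2<\alpha$. This event has probability asymptotic to $(\alpha/4)\log(1/\alpha)$, which exceeds $\alpha$ for small $\alpha$. Validity for the ratio is hence a special property, and does not follow from validity for each rate.

## 4. Discussion

Earlier exact methods for censored exponential data start from the distribution of the maximum likelihood estimator under a specified design. Bartholomew (1963) derived this distribution for Type I censoring. It was used for confidence limits by Barlow et al. (1968), and extended to hybrid schemes by Chen and Bhattacharyya (1988) and Childs et al. (2003). Balakrishnan and Iliopoulos (2009) proved the stochastic monotonicity needed to invert it. Those limits differ from (1) and depend on the design. Theorem 2 does not rule out tighter limits for a known design. It identifies the best equivariant limits when only $N$, $S$ and a bound on $N$ are available.

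Closed-form limits have otherwise been treated as approximations. Cox (1953) suggested $2N+1$ degrees of freedom, and Sundberg (2001) compared several procedures numerically. By the optimality part of Theorem 2, Cox's limits cannot be valid for every design.

The use of a data-generating relation and its solution to evaluate a frequentist procedure also appears in Taraldsen and Lindqvist (2013). Several ingredients of the proofs are borrowed. Lemma 1 is an elementary case of the relation between stopping distributions and potentials studied by Rost (1971). A staircase is a Poisson analogue of the barriers of Root (1969). Vlassis and Thomas (2026) compare a sampling law with laws supported on chains in their proof of Gaffke's conjecture, and this suggested looking for totally ordered experiments here.

The combination of lower and upper fiducial variables in (10) is what Fay, Proschan and Brittain (2015) call melding. Taraldsen (2026) proves validity of a related fiducial combination for normal means. The contributions of the present paper are the random staircase (8), its identification with censored life tests, and the use of (13) to bound the two-sample error.

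The staircase can be viewed as an ancillary statistic added to the experiment. Given its value, the outcomes are ordered by likelihood ratio. The limits (1) and (10) are valid for every such value, so the staircase never has to be observed or computed.

Two nearby questions are not settled here. Section 3.4 leaves open whether (10) is valid under stopping on the combined count when both samples enter simultaneously. The second question concerns a completely unknown survival curve. Fay, Brittain and Proschan (2013) conjecture that their beta product limits, which are also fiducial, are valid under independent censoring. The argument above uses a single scale parameter in each sample and does not cover that case.
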